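\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{context}[definition]{\indent}
\numberwithin{equation}{definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Zp}{\mathbb{Z}[\tfrac1p]}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}_{G^\ast}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Nm}{\mathrm{Nm}}

\title{\large\bf Endomorphism algebras of Gelfand-Graev representations at bad primes, and the reducedness of $(T^\vee\sslash W)^{F^\vee}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

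\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a finite field of characteristic $p$. We prove that, after inverting $p$ only, the endomorphism algebra of a Gelfand-Graev representation of $G^F$ is isomorphic to the Grothendieck ring of $p$-modular representations of the dual group $G^{\ast F^\ast}$. This was expected by Li, and proved by Li and Shotton after also inverting the bad primes. The isomorphism lifts to an embedding of the Grothendieck ring into the center of $\Z[\frac1p]G^F$. We also disprove Li's expectation that $(T^\vee\sslash W)^{F^\vee}$ is always reduced, and we classify the groups for which it is reduced for all powers of $F$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\begin{context}\label{problem}
{\it The problem.}\;--- Let $G$ be a connected reductive group over $\overline{\mathbb{F}}_q$, where $q$ is a power of a prime $p$, and let $F$ be the Frobenius endomorphism of an $\mathbb{F}_q$-structure on $G$. Choose an $F$-stable maximal torus $T$ inside an $F$-stable Borel subgroup with unipotent radical $U$, and let $W$ be the Weyl group. Write $(G^\ast,F^\ast)$ for the Deligne-Lusztig dual and $(G^\vee,T^\vee)$ for the split dual over $\Z$. Li \cite{Li} compares three rings:
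\begin{itemize}
\item $\E_G$, a $\Z$-model of the endomorphism algebra of a Gelfand-Graev representation of $G^F$;
\item $\K$, the Grothendieck ring of finite-dimensional $\overline{\mathbb{F}}_qG^{\ast F^\ast}$-modules;
\item $\B_{G^\vee}$, the coordinate ring of $(T^\vee\sslash W)^{F^\vee}$, that is, the quotient of $\Z[X(T^\vee)]^W$ by the ideal generated by all $F^\vee f-f$.
\end{itemize}
Both $\Qb\E_G$ and $\Qb\K$ are the algebra of functions on the set of semisimple classes of $G^{\ast F^\ast}$, which gives an isomorphism
\begin{equation}\label{ident}
\Qb\K\simeq\Qb\E_G.
\end{equation}
Two expectations are formulated in \cite[\S\,1.3]{Li}. The first is that (\ref{ident}) is defined over $\Zp$. The second is that $\B_{G^\vee}$ is always reduced. We decide both.
\end{context}

\begin{context}\label{earlier}
{\it Earlier work.}\;--- Building on Bonnaf\'e and Kessar \cite{BK}, Li proved that (\ref{ident}) is defined over $\Z[\frac1{p|W|}]$. Li and Shotton \cite{LS} replaced $|W|$ by the product of the bad primes for $G$. These primes enter their proof through the denominators of Lusztig's Fourier matrices, and they too expect the restriction to be unnecessary. Eteve \cite{Eteve} gave a geometric proof over $\Zb_\ell$ when the center of $G$ is connected and $\ell\ne p$ is good. The case of $\mathrm{GL}_n$ goes back to Helm and Moss \cite{Helm,HM}. To our knowledge, the case of bad primes had not been established.

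On the $\B$-side, Li proved that $\B_{G^\vee}$ is reduced, and isomorphic to $\K$, when $G^\vee_\der$ is simply-connected \cite[\S\S\,4.16, 4.22]{Li}.
\end{context}

\begin{context}\label{results}
{\sc Main results.}\;--- For $\pi\in\K$, let $\zeta(\pi)$ be the central element of $\Qb G^F$ which acts on the rational Lusztig series of each semisimple $x\in G^{\ast F^\ast}$ by the value at $x$ of the Brauer character of $\pi$. Let $\Pi$ be the kernel of the simply-connected cover $G^\vee_{\rm sc}(\mathbb{C})\to G^\vee_\der(\mathbb{C})$, and let $\Pi_{p'}$ be its prime-to-$p$ part. Let $\B^{(r)}_{G^\vee}$ be the ring $\B_{G^\vee}$ attached to $(G,F^r)$.

{\it With no hypothesis on $G$ or $q$, the following hold.
\begin{enumerate}[\normalfont(a)]
\item {\normalfont[see \S\S\,\ref{EK}\,-\,\ref{EK-Z}]} The isomorphism (\ref{ident}) restricts to an isomorphism $\Zp\K\simeq\Zp\E_G$.
\item {\normalfont[see \S\,\ref{integral} and \S\,\ref{consequences}]} We have $\zeta(\K)\subset\Zp G^F$. For every commutative $\Z[\frac1p,\mu_p]$-algebra $\Lambda$, the center of $\Lambda G^F$ maps onto the endomorphism algebra of each Gelfand-Graev module over $\Lambda$, and $\zeta$ splits this surjection of rings.
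\item {\normalfont[see \S\,\ref{B-theorem}]} The rings $\B^{(r)}_{G^\vee}$ are reduced for all $r\geq1$ if and only if the following condition holds:
\begin{enumerate}
\item[$(\mathrm S_p)$] $G^\vee_{\rm sc}(\mathbb{C})/\Pi_{p'}$ is a direct product of simply-connected groups and groups $\mathrm{SO}_{2m+1}(\mathbb{C})$ with $m\geq1$.
\end{enumerate}
If $(\mathrm S_p)$ fails, then for each prime $\ell\nmid p|\Pi|$ there is an $r_0\ge1$ such that $\B^{(r)}_{G^\vee}$ contains a nonzero nilpotent element killed by $\ell$ whenever $r_0\mid r$.
\end{enumerate}}
When $(\mathrm S_p)$ fails, we do not determine the exact set of $r$ for which $\B^{(r)}_{G^\vee}$ is reduced. Part (c) contradicts the assertion on $\mathrm{SO}_{2n}$ in \cite[\S\,1.3(e)]{Li}; see \S\,\ref{simple}.
\end{context}

\begin{context}\label{method}
{\it Motivation and method.}\;--- The comparison of $\E_G$ with $\B_{G^\vee}$ is a finite analogue of the local Langlands correspondence in families \cite[\S\,1.4]{Li}, where one wants to invert only $p$. By (a), $\Zp\E_G\simeq\Zp\B_{G^\vee}$ whenever $G^\vee_\der$ is simply-connected. By (c), the ring $\B_{G^\vee}$ can otherwise have torsion, which is invisible in $\E_G$.

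We deduce (a) from (b) by the symmetrizing form argument of \cite{BK,Li,LS}. Our formula for the coefficients of $\zeta(\pi)$ (\S\,\ref{formula}) is essentially the one in \cite[Sec.\;6--7]{LS}; it is an average over a Weyl group. The new step is to remove the denominator of this average. We show that the toric factor of each term is a trace on an integral representation of the Weyl group, and that the Green function is congruent to such a trace modulo any power of a prime $\ell\ne p$. Neither almost characters nor character sheaves are used.

The closest precedent for (b) is the homomorphism from $\B_{G^\vee}$ to the center of $\Zb_\ell G^F$ that Eteve constructs by categorical traces \cite{Eteve}. For idempotents, the corresponding $\ell$-integrality statement is due to Brou\'e and Michel \cite{BM}.
\end{context}

\begin{context}
{\it Plan of the article.}\;--- Section \ref{sec-traces} proves the divisibility statement on Weyl group averages. Section \ref{sec-K} applies it to obtain (a) and (b). Section \ref{sec-B}, which is independent of these two, proves (c). Section \ref{sec-ex} contains examples.
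\end{context}

\begin{context}\label{notation}
{\it Notation and quoted results.}\;--- References to \cite{Li} use the numbering of its June 2021 version. For a commutative ring $\Lambda$ we abbreviate $\Lambda\otimes_\Z A$ to $\Lambda A$. The coefficient of a group element $g$ in an element $z$ of a group algebra is $z(g)$. We write $\epsilon_G=(-1)^{\mathbb{F}_q\text{-rank of }G}$, and $Q_S^G$ for the restriction of $R_S^G(\mathbf 1)$ to unipotent elements. For $w\in W$, we let $T_w={}^cT$, where $c^{-1}F(c)\in N_G(T)$ represents $w$.

{\it Tori.} Fix an isomorphism $\overline{\mathbb{F}}_q^\times\simeq\Z_{(p)}/\Z$ and an embedding $\kappa:\overline{\mathbb{F}}_q^\times\hookrightarrow\Qb^\times$. A torus $S$ defined over $\mathbb{F}_q$, with cocharacter lattice $Y$, is then identified with $\Z_{(p)}Y/Y$, and its norm map is
\[
\Nm:Y\longrightarrow S^F,\qquad\lambda\longmapsto(F-1)^{-1}\lambda+Y .
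\]
A character $\theta$ of $S^F$ is dual to $x\in S^{\ast F^\ast}$ if $\theta(\Nm\,\lambda)=\kappa(\lambda(x))$ for all $\lambda\in Y=X(S^\ast)$. We use $\kappa$ to form Brauer characters, and regard $\Qb\K$ as the algebra of functions on the semisimple classes of $G^{\ast F^\ast}$.

{\it Gelfand-Graev modules.} Fix a regular linear character $\psi$ of $U^F$. It takes values in $\mu_p$. Put $\Lambda_0=\Z[\frac1p,\mu_p]$ and $e_\psi=|U^F|^{-1}\sum_u\psi(u^{-1})u\in\Lambda_0U^F$. For a commutative $\Lambda_0$-algebra $\Lambda$, the Gelfand-Graev module is $\Lambda G^Fe_\psi$. Its endomorphism algebra, which is commutative, is identified with $\Lambda\E_{G,\psi}:=e_\psi\Lambda G^Fe_\psi$.

We use the following results.
\begin{enumerate}[(Q1)]
\item \cite[Prop.\;7.5]{DL} The regular character of $G^F$ is $|U^F|^{-1}\sum_{(S,\theta)}\epsilon_G\epsilon_SR_S^G(\theta)$. The sum runs over all $F$-stable maximal tori $S$ and all $\theta\in\mathrm{Irr}(S^F)$.
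\item \cite[Thm.\;4.2]{DL} If $g=su$ is the Jordan decomposition of $g\in G^F$ and $C=C_G(s)^\circ$, then
\[
R_S^G(\theta)(g)=\frac1{|C^F|}\sum_{h\in G^F,\ {}^hS\subset C}Q^C_{{}^hS}(u)\,({}^h\theta)(s).
\]
\item \cite[Ch.\;14]{DM} The rational series $\mathcal E(G^F,[x])$ partition $\mathrm{Irr}(G^F)$. If $\theta$ is dual to $x$, every constituent of $R_S^G(\theta)$ lies in $\mathcal E(G^F,[x])$. The module $\Qb G^Fe_\psi$ is multiplicity-free and has exactly one constituent in each rational series.
\item \cite[Thm.\;7.4]{St63}, \cite[Thm.\;3.10]{Herzig} If $G^\ast_\der$ is simply-connected, every element of $\K$ is the restriction of a virtual algebraic representation of $G^\ast$.
\item \cite[\S\,3.8]{Li} Transport the linear form $h\mapsto|U^F|\,h(1)$ on $\Qb\E_{G,\psi}$ to a form $\tau$ on $\Qb\K$ by (\ref{ident}). Then $\tau(\K)\subset\Z$, and the discriminant of $(\pi,\pi')\mapsto\tau(\pi\pi')$ on $\K$ is, up to sign, a power of $p$.
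\end{enumerate}
\end{context}

\section{Twisted traces on Weyl groups}\label{sec-traces}

\subsection*{Twisted traces from lattices}

\begin{context}\label{twisted}
{\it Definition.}\;--- The endomorphism $F$ induces an automorphism of $W$. A function $t:W\to\Z$ is a {\it twisted trace} if there are a $\Z W$-module $M$, free of finite rank over $\Z$, and a $\Z$-linear endomorphism $\phi$ of $M$ such that
\[
\phi\circ w=F(w)\circ\phi\quad\text{and}\quad t(w)=\tr(w\circ\phi\mid M)\qquad(w\in W).
\]
We do not require $\phi$ to be invertible or of finite order. The sign character $\mathrm{sgn}$ is a twisted trace. Tensor products show that a product of twisted traces is a twisted trace.
\end{context}

\begin{context}\label{dwork}
{\sc Lemma.}\;--- {\it Let $Y$ be a lattice with an action of $W$ and an endomorphism $F$ such that $F\circ w=F(w)\circ F$ and $wF-1$ is injective for all $w\in W$. Let $\Omega\subset\Q Y$ be a coset of $Y$ stable under $W$ and $F$. Let $m:Y\to\Z$ be a $W$-invariant function with finite support. Then
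\[
w\longmapsto\sum_{y\in\Omega}m(wFy-y)
\]
is a twisted trace.}

The operator used in the proof is modelled on the one in Dwork's trace formula.

{\it Proof.} As each $wF-1$ is injective, only finitely many $y\in\Omega$ satisfy $m(wFy-y)\ne0$ for some $w$. Choose a finite $W$-stable subset $\Omega_0\subset\Omega$ containing them. Let $M$ be the permutation module with basis $([y])_{y\in\Omega_0}$, and set
\[
\phi[y]=\sum_{y'\in\Omega_0}m(Fy-y')\,[y'].
\]
Substituting $y'=F(w)y''$ and using the invariance of $m$, we find
\[
\phi[wy]=\sum_{y'\in\Omega_0}m(F(w)Fy-y')[y']=\sum_{y''\in\Omega_0}m(Fy-y'')[F(w)y'']=F(w)\phi[y].
\]
The coefficient of $[y]$ in $w\phi[y]$ is $m(Fy-w^{-1}y)=m(wFy-y)$. Summing over $y\in\Omega_0$ gives the lemma. \qed
\end{context}

\subsection*{Averages of Deligne-Lusztig characters}

\begin{context}\label{eigen}
{\sc Lemma.}\;--- {\it Let $\Sigma$ and $\Phi$ be commuting square matrices over $\Z$, let $\ell$ be a prime, and let $n$ be an integer divisible by $\ell^v$. If $\Sigma^2\equiv n\Sigma\pmod{\ell^{2v}}$, then $\ell^v$ divides $\tr(\Sigma\Phi)$.}

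{\it Proof.} Triangularize $\Sigma$ and $\Phi$ simultaneously over $\Qb_\ell$, with diagonal entries $a_i$ and $b_i$ in $\Zb_\ell$. The matrix $\ell^{-2v}(\Sigma^2-n\Sigma)$ is integral, so $v_\ell(a_i(a_i-n))\geq2v$. If $v_\ell(a_i)<v$, the left side would be $2v_\ell(a_i)<2v$. Thus $v_\ell(a_i)\geq v$ for all $i$, and $\tr(\Sigma\Phi)=\sum a_ib_i$ is divisible by $\ell^v$. \qed
\end{context}

\begin{context}\label{average}
{\sc Proposition.}\;--- {\it For every twisted trace $t$ on $W$ and every $g\in G^F$,}
\[
\frac1{|W|}\sum_{w\in W}t(w)\,R^G_{T_w}(\mathbf 1)(g)\in\Zp.
\]

Step (2) below uses the description of point counts on Deligne-Lusztig varieties by Hecke operators, familiar from the work of Lusztig, Asai and Digne-Michel on Shintani descent.

{\it Proof.} The values $R^G_{T_w}(\mathbf1)(g)$ are integers. Fix a prime $\ell\neq p$ and put $v=v_\ell(|W|)$. We must show that $\ell^v$ divides the sum. Let $(M,\phi)$ afford $t$.

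(1) Let $\mathcal B$ be the variety of Borel subgroups, and write $B'\xrightarrow{w}B''$ for relative position $w$. Put $\mathcal B_w=\{B':B'\xrightarrow{w}F(B')\}$. Then $R^G_{T_w}(\mathbf1)$ is the character of $\sum_i(-1)^iH^i_c(\mathcal B_w,\Q_\ell)$ \cite[Sec.\;1]{DL}. Choose $\delta\geq1$ such that $F^\delta$ acts trivially on $W$. For a positive multiple $n$ of $\delta$, the map $gF^n$ is a Frobenius endomorphism of $\mathcal B_w$, so
\[
|\mathcal B_w^{gF^n}|=\sum_i(-1)^i\tr\bigl(gF^n\mid H^i_c(\mathcal B_w,\Q_\ell)\bigr).
\]
Both $g$ and $F^\delta$ act by automorphisms on the image of $H^i_c(\mathcal B_w,\Z_\ell)$, which is a lattice. For $n$ sufficiently divisible, $F^n$ is the identity modulo $\ell^{2v}$ on each of these finitely many lattices. We can therefore fix $n$ such that
\begin{equation}\label{congr}
q^n\equiv1\quad\text{and}\quad|\mathcal B_w^{gF^n}|\equiv R^G_{T_w}(\mathbf1)(g)\pmod{\ell^{2v}}\qquad(w\in W).
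\end{equation}

(2) Let $\mathcal X=\mathcal B^{gF^n}$. This is the set of rational Borel subgroups for the Frobenius endomorphism $\mathrm{ad}(g)\circ F^n$, which defines an $\mathbb{F}_{q^n}$-structure on $G$ and acts trivially on $W$. On the free abelian group $\Z[\mathcal X]$ define
\[
h_w[B']=\sum_{B''\in\mathcal X,\ B''\xrightarrow{w}B'}[B''].
\]
These operators satisfy the Iwahori-Hecke relations: $h_wh_{w'}=h_{ww'}$ when lengths add, and $h_s^2=(q^n-1)h_s+q^n$ for a simple reflection $s$. By (\ref{congr}), $w\mapsto h_w$ is a representation of $W$ modulo $\ell^{2v}$.

Since $F(g)=g$, the map $F$ permutes $\mathcal X$. The operator $\Phi_0[B']=[F(B')]$ satisfies
\[
\Phi_0h_w=h_{F(w)}\Phi_0,\qquad\tr(h_w\Phi_0)=\#\{B'\in\mathcal X:B'\xrightarrow{w}F(B')\}=|\mathcal B_w^{gF^n}|.
\]

(3) On $\Z[\mathcal X]\otimes M$, put $\Sigma=\sum_wh_w\otimes w$ and $\Phi=\Phi_0\otimes\phi$. Then
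\[
\Phi\Sigma=\sum_w(h_{F(w)}\otimes F(w))\Phi=\Sigma\Phi,\qquad\Sigma^2\equiv|W|\Sigma\pmod{\ell^{2v}}.
\]
By \S\,\ref{eigen}, $\ell^v$ divides $\tr(\Sigma\Phi)=\sum_w|\mathcal B_w^{gF^n}|\,t(w)$. We conclude by (\ref{congr}). \qed
\end{context}

\section{Central elements attached to Brauer characters}\label{sec-K}

\subsection*{The map $\zeta$ and its integrality}

\begin{context}\label{zeta}
{\it Definition of $\zeta$.}\;--- For $\chi\in\mathrm{Irr}(G^F)$, let $e_\chi$ be its central idempotent and let $[x_\chi]$ index its rational series. The map
\[
\zeta:\Qb\K\longrightarrow Z(\Qb G^F),\qquad\pi\longmapsto\sum_\chi\pi(x_\chi)e_\chi,
\]
is an injective algebra homomorphism. By (Q3), $\pi\mapsto\zeta(\pi)e_\psi$ is an isomorphism $\Qb\K\simeq\Qb\E_{G,\psi}$. It is the isomorphism (\ref{ident}) of \cite[\S\,3.5]{Li}.

For an $F$-stable maximal torus $S$, define $\pi_S\in\Qb S^F$ by requiring $\theta(\pi_S)=\pi(x)$ whenever $\theta\in\mathrm{Irr}(S^F)$ is dual to $x$. The family $(\pi_S)_S$ is equivariant under conjugation by $G^F$.
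\end{context}

\begin{context}\label{formula}
{\sc Lemma} (compare \cite[Sec.\;6--7]{LS}).\;--- {\it Let $g=su$ be the Jordan decomposition of $g\in G^F$, and let $C=C_G(s)^\circ$. Let $S_1$ be an $F$-stable maximal torus of $C$ contained in an $F$-stable Borel subgroup of $C$. Let $W_C=N_C(S_1)/S_1$, and let $S_w\subset C$ be a torus of type $w\in W_C$ relative to $S_1$. Then, for $\pi\in\Qb\K$,}
\begin{equation}\label{coefficient}
\zeta(\pi)(g^{-1})=\frac{\epsilon_G\epsilon_C}{|U^F|}\cdot\frac1{|W_C|}\sum_{w\in W_C}\mathrm{sgn}(w)\,\pi_{S_w}(s^{-1})\,Q^C_{S_w}(u).
\end{equation}

{\it Proof.} We have $\zeta(\pi)(g^{-1})=|G^F|^{-1}\sum_\chi\pi(x_\chi)\chi(1)\chi(g)$. Apply the linear operator $\chi\mapsto\pi(x_\chi)\chi$ to (Q1). By (Q3), this gives
\begin{equation}\label{zeta-DL}
\zeta(\pi)(g^{-1})=\frac1{|G^F||U^F|}\sum_{(S,\theta)}\epsilon_G\epsilon_S\,\theta(\pi_S)\,R_S^G(\theta)(g).
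\end{equation}
Insert (Q2), and for each $h$ reindex by $({}^hS,{}^h\theta)$. The sum over $h$ contributes a factor $|G^F|$. Since $\sum_\theta\theta(\pi_S)\theta(s)=|S^F|\pi_S(s^{-1})$, we get
\[
\zeta(\pi)(g^{-1})=\frac1{|U^F||C^F|}\sum_{S\subset C}\epsilon_G\epsilon_S\,|S^F|\,\pi_S(s^{-1})\,Q_S^C(u).
\]
A torus $S\subset C$ has $|C^F|/(|S^F||W_C(S)^F|)$ conjugates under $C^F$, where $W_C(S)=N_C(S)/S$. It is $C^F$-conjugate to $S_w$ for exactly $|W_C|/|W_C(S)^F|$ elements $w$. Finally $\epsilon_{S_w}=\epsilon_C\,\mathrm{sgn}(w)$. \qed
\end{context}

\begin{context}\label{toric}
{\sc Lemma.}\;--- {\it In the notation of \S\,\ref{formula}, if $\pi\in\K$, then $w\mapsto\pi_{S_w}(s^{-1})$ is a twisted trace on $W_C$.}

{\it Proof.} (1) As in \cite[Sec.\;3]{LS}, choose an $F^\ast$-equivariant extension $H^\ast\to G^\ast$ by a central torus, with $H^\ast_\der$ simply-connected. Let $G\subset H$ be the dual embedding. For a maximal torus $S$ of $G$, put $\widetilde S=S\,Z(H)^\circ$, a maximal torus of $H$.

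By (Q4), the inflation of $\pi$ to $H^{\ast F^\ast}$ is the restriction of a virtual algebraic representation of $H^\ast$. Its weight multiplicities form a finitely supported $W$-invariant function on $X(\widetilde T^\ast)=Y(\widetilde T)$. Conjugation transports it to a function $m_S:Y(\widetilde S)\to\Z$ for each $S$. By $W$-invariance, $m_S$ does not depend on the conjugating element.

Suppose $S$ is $F$-stable, and let $\widetilde\theta\in\mathrm{Irr}(\widetilde S^F)$ be dual to $\widetilde x$. The restriction of $\widetilde\theta$ to $S^F$ is dual to the image $x$ of $\widetilde x$ in $G^\ast$. Hence
\[
\widetilde\theta(\pi_S)=\pi(x)=\sum_\lambda m_S(\lambda)\,\kappa(\lambda(\widetilde x))=\sum_\lambda m_S(\lambda)\,\widetilde\theta(\Nm\,\lambda).
\]
As this holds for all $\widetilde\theta$, we have $\pi_S=\sum_\lambda m_S(\lambda)\,\Nm(\lambda)$ in $\Qb\widetilde S^F$.

(2) Put $Y=Y(\widetilde S_1)$ and $m=m_{S_1}$, which is $W_C$-invariant. Let $\Omega\subset\Z_{(p)}Y$ be the coset of $Y$ corresponding to $s^{-1}\in\widetilde S_1$. It is stable under $F$ and $W_C$, because $s$ is rational and central in $C$.

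Write $S_w={}^cS_1$, with $c\in C$ and $c^{-1}F(c)$ representing $w$. Conjugation by $c$ identifies $(\widetilde S_1,wF,m)$ with $(\widetilde S_w,F,m_{S_w})$ and fixes $s$. By (1),
\[
\pi_{S_w}(s^{-1})=\sum_{\lambda\in Y,\ (wF-1)^{-1}\lambda\in\Omega}m(\lambda)=\sum_{y\in\Omega}m(wFy-y).
\]
Now apply \S\,\ref{dwork}. \qed
\end{context}

\begin{context}\label{integral}
{\sc Theorem.}\;--- {\it For every $\pi\in\K$, the element $\zeta(\pi)$ lies in $\Zp G^F$.}

{\it Proof.} By \S\,\ref{twisted} and \S\,\ref{toric}, $t(w)=\mathrm{sgn}(w)\pi_{S_w}(s^{-1})$ is a twisted trace on $W_C$. Apply \S\,\ref{average} to the group $C$, the element $u\in C^F$ and the function $t$. The average in (\ref{coefficient}) thus lies in $\Zp$, and $|U^F|$ is a power of $p$. \qed
\end{context}

\subsection*{Comparison between $\Zp\K$ and $\Zp\E_G$}

\begin{context}\label{EK}
{\sc Theorem.}\;--- {\it For every commutative $\Lambda_0$-algebra $\Lambda$, the map
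\[
\Lambda\K\longrightarrow\Lambda\E_{G,\psi},\qquad\pi\longmapsto\zeta(\pi)e_\psi,
\]
is an isomorphism of $\Lambda$-algebras.}

{\it Proof.} The map is well defined by \S\,\ref{integral}. The module $e_\psi\Lambda_0G^Fe_\psi$ is a direct summand of $\Lambda_0G^F$, and its formation commutes with base change. So we may assume $\Lambda=\Lambda_0$. Injectivity then follows from \S\,\ref{zeta}.

Let $(\pi_i)$ be a $\Z$-basis of $\K$. By (Q5), its dual basis $(\pi_i')$ for the form $\tau$ lies in $\Zp\K$. Given $h\in\Lambda_0\E_{G,\psi}$, write $h=\zeta(\pi)e_\psi$ with $\pi\in\Qb\K$. Then $\pi=\sum_i\tau(\pi\pi_i)\pi_i'$. The number $\tau(\pi\pi_i)$ is $|U^F|$ times the coefficient of $1$ in $h\,\zeta(\pi_i)$, so it lies in $\Lambda_0$ by \S\,\ref{integral}. Hence $\pi\in\Lambda_0\K$. \qed
\end{context}

\begin{context}\label{EK-Z}
{\sc Corollary.}\;--- {\it The isomorphism (\ref{ident}) restricts to $\Zp\K\simeq\Zp\E_G$.}

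{\it Proof.} Recall the construction of $\E_G$ from \cite[\S\S\,2.7--2.9]{Li}. There is a $\Z G^F$-lattice $\mathcal L$, with a compatible action of $T_{\rm ad}^F$, such that $\Zb[\frac1p]\mathcal L$ is the direct sum of the Gelfand-Graev modules over all regular characters. The ring $\E_G$ consists of the $T^F_{\rm ad}$-invariant elements in the center of $\mathrm{End}_{\Z G^F}(\mathcal L)$. Restriction to the summand indexed by $\psi$ is an isomorphism $\Zb[\frac1p]\E_G\simeq\Zb[\frac1p]\E_{G,\psi}$.

Each $R_S^G(\theta)$ is invariant under $T_{\rm ad}^F$ \cite[proof of \S\,2.4]{Li}, hence so is $\zeta(\pi)$ by (\ref{zeta-DL}). By \S\,\ref{integral}, letting $\zeta(\pi)$ act on $\Zp\mathcal L$ therefore defines a homomorphism $\Zp\K\to\Zp\E_G$. After the faithfully flat extension $\Zp\subset\Zb[\frac1p]$, it becomes the isomorphism of \S\,\ref{EK}. \qed
\end{context}

\begin{context}\label{consequences}
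{\sc Corollary.}\;--- {\it Let $\Lambda$ be a commutative $\Lambda_0$-algebra.
\begin{enumerate}[\normalfont(a)]
\item The map $Z(\Lambda G^F)\to\Lambda\E_{G,\psi}$, $z\mapsto ze_\psi$, is surjective, and
\[
Z(\Lambda G^F)=\zeta(\Lambda\K)\oplus\{z\in Z(\Lambda G^F):ze_\psi=0\}.
\]
\item If $\Lambda\subset\Qb$, then $\zeta(\Lambda\K)$ is the set of all elements of $Z(\Lambda G^F)$ which act by a single scalar on each rational Lusztig series.
\item If $G^\ast_\der$ is simply-connected, then $\Zp\E_G\simeq\Zp\B_{G^\vee}$.
\end{enumerate}}

{\it Proof.} Part (a) is immediate from \S\,\ref{EK}. An element as in (b) is $\zeta(\pi)$ for some $\pi\in\Qb\K$. Since $\zeta(\pi)e_\psi\in\Lambda\E_{G,\psi}$, \S\,\ref{EK} gives $\pi\in\Lambda\K$. For (c), combine \S\,\ref{EK-Z} with the isomorphism $\B_{G^\vee}\simeq\K$ of \cite[\S\,4.22]{Li}. \qed
\end{context}

\section{The reducedness problem for $\B_{G^\vee}$}\label{sec-B}

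\subsection*{Invariant rings of lattices}

\begin{context}\label{lattices}
{\it Lattices and their invariant rings.}\;--- Put $X=X(T^\vee)$, and write $F$ for $F^\vee$. Thus $F=q\sigma$, where $\sigma$ is an automorphism of $X$ of finite order permuting the simple roots $\alpha_1,\dots,\alpha_n$ of $G^\vee$. Decompose $V=\Q X$ as $V^W\oplus V'$, where $V'$ is spanned by the roots, and put $d=\dim V$. Let $\omega_1,\dots,\omega_n\in V'$ be the fundamental weights, and let $P$ be the lattice they span.

Call a lattice $L\subset V$ of rank $d$ {\it admissible} if it contains the roots and pairs integrally with the coroots. Such a lattice is $W$-stable. Let $L_\der\subset P$ be its projection to $V'$, and put
\[
R_L=\Z[L]^W,\qquad T_L=\mathrm{Spec}\,\Z[L],\qquad M_L=\{a\in\N^n:\textstyle\sum a_i\omega_i\in L_\der\}.
\]
We write $e(\lambda)\in\Z[L]$ for the basis element attached to $\lambda$. If $FL\subset L$, let $I(L,F)\subset R_L$ be the ideal generated by all $Ff-f$, and put $\B(L,F)=R_L/I(L,F)$. The ideal is already generated by the $Ff-f$ with $f$ in a set of ring generators. We have $\B^{(r)}_{G^\vee}=\B(X,F^r)$.

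Choose a section of $L\to L_\der$, extend it linearly to $V'$, and let $\widetilde\omega_i$ be the image of $\omega_i$. The lattice $\widetilde L=L^W\oplus\bigoplus_i\Z\widetilde\omega_i$ is admissible and contains $L$, with quotient
\[
D:=\widetilde L/L\simeq P/L_\der.
\]
Let $y_i$ be the sum of the $e(\lambda)$ over the orbit $W\widetilde\omega_i$. Let $z_1,\dots,z_{d-n}$ be the $e(\lambda)$ for $\lambda$ in a basis of $L^W$. The monomials in the $z_j^{\pm1}$ and $y_i$ are unitriangular with respect to the basis of orbit sums (as in \cite[Ch.\;VI, \S\,3.4]{Bourbaki}). Hence
\[
R_{\widetilde L}=\Z[z_1^{\pm1},\dots,z_{d-n}^{\pm1}][y_1,\dots,y_n],
\]
a polynomial ring over a Laurent polynomial ring. Since $W$ acts trivially on $D$, this ring is $D$-graded. The $z_j$ have degree $0$, each $y_i$ has degree $\widetilde\omega_i+L$, and the part of degree $0$ is
\begin{equation}\label{monoid}
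R_L=\Z[z_1^{\pm1},\dots,z_{d-n}^{\pm1}][\,y^a:a\in M_L\,].
\end{equation}
\end{context}

\begin{context}\label{free}
{\sc Lemma} (compare Steinberg \cite{St75}).\;--- {\it For $L$ admissible, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item each indecomposable element of the monoid $M_L$ has only one nonzero coordinate;
\item the complex semisimple group with character lattice $L_\der$ is a direct product of simply-connected groups and groups $\mathrm{SO}_{2m+1}$.
\end{enumerate}
When they hold, $R_L$ is a polynomial ring in $n$ variables over $\Z[z_1^{\pm1},\dots,z_{d-n}^{\pm1}]$.}

We call such a lattice $L$ {\it regular}.

{\it Proof.} The group $L_\der$ is generated by its dominant elements. So (i) means that $L_\der=\bigoplus_i\Z n_i\omega_i$ for some positive integers $n_i$. In that case (\ref{monoid}) gives the last assertion, with variables $y_i^{n_i}$.

Such a lattice contains the roots if and only if $n_i$ divides $\langle\alpha_j,\alpha_i^\vee\rangle$ for all $i,j$. This means that $n_i=1$, or that $n_i=2$ and $\alpha_i$ is the short simple root of a component of type $B_m$, $m\geq1$. In the second case, that component contributes the character lattice of $\mathrm{SO}_{2m+1}$. \qed
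\end{context}

\begin{context}\label{generic}
{\sc Lemma.}\;--- {\it Let $L$ be admissible with $FL\subset L$.
\begin{enumerate}[\normalfont(a)]
\item For an algebraically closed field $k$, the ring $\B(L,F)$ has finitely many $k$-points. Each is the image of a point of $T_L(k)$ of finite order prime to $p$.
\item The ring $\Q\B(L,F)$ is reduced.
\end{enumerate}}

{\it Proof.} (a) The $k$-points of $R_L$ are the $W$-orbits in $T_L(k)$. If the orbit of $t$ is fixed by $F$, then $t$ is trivial on $(F-w)L$ for some $w\in W$. The index of this sublattice is $|\det(q\sigma-w)|$, which is prime to $p$.

(b) Let $t\in T_L(\Qb)$ lie over a point of $\B(L,F)$, and let $W_t$ be its stabilizer. By (a), we can choose $j\geq1$ with $F^j=q^j$ and $t^{q^j}=t$. Let $\mathfrak n$ be the maximal ideal of the completed local ring of $T_{L,\Qb}$ at $t$. On $\mathfrak n^i/\mathfrak n^{i+1}$, for $i\ge1$, the map $F^j$ acts by $q^{ij}\neq1$. Hence $F^j-1$ is bijective on $\mathfrak n$. It commutes with $W_t$, so it is bijective on $\mathfrak n^{W_t}$, which is the maximal ideal of the completion of $\Qb R_L$ at the image of $t$. Now $(F^j-1)R_L\subset I(L,F)$, and ideals of this completion are closed. So $I(L,F)$ generates the maximal ideal, and every local ring of $\Qb\B(L,F)$ is a field. \qed
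\end{context}

\begin{context}\label{p-part}
{\sc Lemma.}\;--- {\it There is an admissible $\sigma$-stable lattice $X'\supset X$ such that $X'_\der/X_\der$ is the $p$-part of $P/X_\der$ and $\B(X',F^r)\simeq\B(X,F^r)$ for all $r\geq1$.}

{\it Proof.} Let $X_0$ be the projection of $X$ to $V^W$, and let $X'/X$ be the $p$-part of the finite group $(X_0\oplus P)/X$. Then $X'$ is admissible and $\sigma$-stable. The first assertion follows because $(X_0\oplus P)/X$ surjects onto $P/X_\der$.

For large $h$ we have $F^{rh}X'\subset X$. The inclusion $R_X\to R_{X'}$ and the map $F^{rh}:R_{X'}\to R_X$ commute with $F^r$. They therefore induce homomorphisms between $\B(X,F^r)$ and $\B(X',F^r)$. Both composites are induced by $F^{rh}$, so both are the identity. \qed
\end{context}

\subsection*{Reducedness and torsion}

\begin{context}\label{positive}
{\sc Proposition.}\;--- {\it If $L$ is regular and $FL\subset L$, then $\B(L,F)$ is reduced.}

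{\it Proof.} By \S\,\ref{free}, the localizations of $R_L$ at maximal ideals are regular of dimension $d+1$, and $I(L,F)$ has $d$ generators. Take a maximal ideal containing $I(L,F)$ and a prime $\ell$. By \S\,\ref{generic}(a), the $d$ generators together with $\ell$ form a system of parameters there, hence a regular sequence. So $\ell$ is not a zero divisor in $\B(L,F)$. Thus $\B(L,F)$ is torsion-free, and it embeds in the reduced ring $\Q\B(L,F)$. \qed
\end{context}

\begin{context}\label{negative}
{\sc Proposition.}\;--- {\it Let $L$ be admissible but not regular, and suppose that $p\nmid|D|$. Let $\ell\nmid p|D|$ be a prime. There is an integer $N$ prime to $p$ with the following property: if $q>1$ is a power of $p$ with $q\equiv1\pmod N$, then $\B(L,q)$ contains a nonzero nilpotent element killed by $\ell$.}

{\it Proof.} Write $R=R_L$, $\widetilde R=R_{\widetilde L}$, $\widetilde T=T_{\widetilde L}$ and $k=\overline{\mathbb{F}}_\ell$. For $K=k$ or $\Qb$, put $A(K)=\mathrm{Hom}(D,K^\times)$. This is the kernel of $\widetilde T(K)\to T_L(K)$. It is fixed pointwise by $W$, and it acts on $K\widetilde R$ through the grading.

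We shall construct an ideal $J\supset I(L,q)$ which has the same radical as $I(L,q)$ near a certain point, but needs more generators there.

(1) {\it The point.} Choose $t_0\in\widetilde T(k)$ at which all $z_j$ equal $1$ and all $y_i$ vanish. Its image in $\mathrm{Spec}\,k\widetilde R$ is fixed by $A(k)$, so $A(k)t_0\subset Wt_0$. The element $t_0$ has finite order. Let $t$ be its prime-to-$p$ part, and let $\nu$ be the order of $t$; it is prime to $p\ell$. Since $p\nmid|D|$, taking prime-to-$p$ parts gives
\begin{equation}\label{A-fixed}
A(k)t\subset Wt.
\end{equation}
As $\ell\nmid|D|$, it follows that every homogeneous element of $k\widetilde R$ of nonzero degree vanishes at $t$. Let $\mathfrak m\subset k\widetilde R$ and $\mathfrak p\subset R$ be the kernels of evaluation at $t$. Both are maximal ideals.

Let $u_1,\dots,u_d$ be the elements $y_i-y_i(t)$ followed by the elements $z_j-z_j(t)$. They are homogeneous, say of degrees $\delta_1,\dots,\delta_d\in D$. The completion of $k\widetilde R$ at $\mathfrak m$ is the $D$-graded ring $\mathcal O=k[[u_1,\dots,u_d]]$. Its part $\mathcal O_0$ of degree $0$ consists of the series in the monomials $u^a$ with $a\in M:=M_L\times\N^{d-n}$. It is a local ring; call its maximal ideal $\mathfrak m_0$.

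Let $\mathcal H$ be the finite set of indecomposable elements of $M$. Fix an integer $b$ larger than the total degree of $u^a$ for every $a\in\mathcal H$.

(2) {\it The modulus.} The ring $k[\widetilde L]$ is finite over $k\widetilde R$. By the Artin-Rees lemma, there is $b'\geq1$ with $\mathfrak m^{b'}k[\widetilde L]\cap k\widetilde R\subset\mathfrak m^b$. The algebra $k[\widetilde L]/\mathfrak m^{b'}k[\widetilde L]$ is finite-dimensional, and its set of points is $Wt$. So $e(\nu\lambda)-1$ is nilpotent in it for every $\lambda\in\widetilde L$. If $\ell^c$ exceeds its dimension, then $e(\nu\ell^c\lambda)=1$ in it for every $\lambda$. Put $N=\nu\ell^c|D|$.

Now let $q\equiv1\pmod N$ and $F=q$. Then $F$ preserves the grading, fixes $t$, and induces the identity on $k[\widetilde L]/\mathfrak m^{b'}k[\widetilde L]$. Consequently
\[
g_i:=Fu_i-u_i\ \text{ is homogeneous of degree $\delta_i$ and lies in }\mathfrak m^b.
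\]
Put $I=I(L,q)$ and $\widetilde I=I(\widetilde L,q)$. The ideal $\widetilde I$ is graded; let $J=\widetilde I\cap R$ be its part of degree $0$. We have $I\subset J\subset\mathfrak p$.

(3) {\it We have $I_{\mathfrak p}\neq J_{\mathfrak p}$.} The map $R\to\mathcal O_0$ factors through $R_{\mathfrak p}$, so it suffices to show that $I\mathcal O_0\neq J\mathcal O_0$. The algebra $kR$ is generated by the $u^a$ with $a\in\mathcal H$, together with the $z_j^{-1}$. Since $F(z_j^{-1})-z_j^{-1}$ is a multiple of $Fz_j-z_j$, the ideal $I\mathcal O_0$ is generated by the $|\mathcal H|$ elements $F(u^a)-u^a$.

In the same way, the image of $\widetilde I$ in $k\widetilde R$ generates the ideal $(g_1,\dots,g_d)$. Taking degree $0$, we see that $J\mathcal O_0$ is contained in $\sum_i\mathcal O_{-\delta_i}g_i$ and contains the elements
\begin{equation}\label{generators}
u^{a-\varepsilon_i}g_i\qquad(a\in\mathcal H,\ a_i>0),
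\end{equation}
where $(\varepsilon_i)$ is the standard basis of $\N^d$. As $L$ is not regular, some $a\in\mathcal H$ has two nonzero coordinates. So (\ref{generators}) lists more than $|\mathcal H|$ elements. It remains to show that they are linearly independent modulo $\mathfrak m_0J\mathcal O_0$.

A linear relation with coefficients $c_{a,i}\in k$ gives an equation
\[
\sum_i\Bigl(\sum_{a\in\mathcal H,\ a_i>0}c_{a,i}u^{a-\varepsilon_i}-h_i\Bigr)g_i=0,\qquad h_i\in\mathfrak m_0\mathcal O_{-\delta_i}.
\]
By \S\,\ref{generic}(a) for $\widetilde L$, the $g_i$ form a system of parameters of $\mathcal O$, hence a regular sequence. So each bracket lies in $(g_1,\dots,g_d)\subset\mathfrak m^b\mathcal O$. If a monomial $u^{a'}$ occurs in $h_i$, then $a'+\varepsilon_i$ is a sum of two nonzero elements of $M$. Thus $u^{a-\varepsilon_i}$ does not occur in $h_i$ when $a\in\mathcal H$. Since its total degree is less than $b$, we obtain $c_{a,i}=0$.

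(4) {\it Every prime $\mathfrak q$ with $I\subset\mathfrak q\subset\mathfrak p$ contains $J$.} If $\ell\in\mathfrak q$, then $\mathfrak q$ is maximal by \S\,\ref{generic}(a), so $\mathfrak q=\mathfrak p$. Otherwise $R/\mathfrak q$ has characteristic $0$. By \S\,\ref{generic}(a), $\mathfrak q$ is then the kernel of evaluation at a point $t'\in\widetilde T(\Qb)$ of finite order, and $Ft'\in A(\Qb)Wt'$. Since $F$ fixes $A(\Qb)$ pointwise and commutes with $W$, we get
\[
F^{|D|}t'\in Wt'.
\]
Evaluation at $t'$ embeds $R/\mathfrak q$ in $\Zb$. Extend the map $R/\mathfrak q\to k$ given by $t$ to a homomorphism $\Zb\to k$. The reduction of $t'$ under this homomorphism lies in $A(k)Wt$, which is $Wt$ by (\ref{A-fixed}). Hence $t'$ has order $\nu\ell^h$ for some $h\ge 0$. Since $q\equiv1\pmod{\nu\ell}$, it follows that
\[
F^{\ell^h}t'=t'.
\]
The integers $|D|$ and $\ell^h$ are coprime, so $Ft'\in Wt'$. Thus $\widetilde I$ vanishes at $t'$, and $J\subset\mathfrak q$.

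(5) By (3) and (4), $J_{\mathfrak p}/I_{\mathfrak p}$ is a nonzero nil ideal of $(R/I)_{\mathfrak p}$. So the nilradical of $R/I$ has nonzero localization at $\mathfrak p$. This nilradical is a torsion group by \S\,\ref{generic}(b), and primes other than $\ell$ are invertible in $R_{\mathfrak p}$. Its $\ell$-primary part is therefore nonzero. \qed
\end{context}

\begin{context}\label{B-theorem}
{\sc Theorem.}\;--- {\it If $(\mathrm S_p)$ holds, then $\B^{(r)}_{G^\vee}$ is reduced for all $r\geq1$. If it fails and $\ell\nmid p|\Pi|$ is a prime, there is an $r_0\ge1$ such that $\B^{(r)}_{G^\vee}$ contains a nonzero nilpotent element killed by $\ell$ for every positive multiple $r$ of $r_0$.}

{\it Proof.} Let $X'$ be as in \S\,\ref{p-part}, so that $\B^{(r)}_{G^\vee}\simeq\B(X',F^r)$. The lattice $X'_\der$ is the character lattice of $G^\vee_{\rm sc}(\mathbb{C})/\Pi_{p'}$, and $|P/X'_\der|=|\Pi_{p'}|$. Thus $(\mathrm S_p)$ says that $X'$ is regular. If it holds, apply \S\,\ref{positive} to $X'$ and $F^r$.

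If it fails, let $N$ be given by \S\,\ref{negative} for $L=X'$. Choose $r_0$ with $\sigma^{r_0}=1$ and $q^{r_0}\equiv1\pmod N$. For $r_0\mid r$ we have $F^r=q^r$, and \S\,\ref{negative} applies. \qed
\end{context}

\section{Further discussion by examples}\label{sec-ex}

\begin{context}
{\it The group $\mathrm{GL}_2$.}\;--- Let $S_+$ and $S_-$ be a split and a non-split maximal torus of $G=\mathrm{GL}_2$. If $s$ is central and $u\neq1$ is unipotent, then (\ref{coefficient}) reads
\[
\zeta(\pi)((su)^{-1})=\frac{\pi_{S_+}(s^{-1})-\pi_{S_-}(s^{-1})}{2q}.
\]
For odd $q$, \S\,\ref{integral} thus recovers the congruence modulo $2$ in \cite[\S\,5.2]{Li}.
\end{context}

\begin{context}
{\it An explicit nilpotent element.}\;--- Let $G$ be split with $G^\vee=\mathrm{SO}_4$, and let $q=5$. Put $y_i=e(\omega_i)+e(-\omega_i)$ and $x_i=y_i^2$ for $i=1,2$. Then
\[
R_X=\Z[x_1,x_2]\oplus y_1y_2\,\Z[x_1,x_2],\qquad Fy_i=y_i\,v(x_i),\qquad v(x)=x^2-5x+5.
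\]
The ideal $I=I(X,5)$ is generated by $x_1(v(x_1)^2-1)$, $x_2(v(x_2)^2-1)$ and $y_1y_2(v(x_1)v(x_2)-1)$. So $f=y_1y_2(v(x_1)^2-1)$ satisfies $f^2\in I$. If $f$ were in $I$, then $v(x_1)^2-1$ would lie in the ideal
\[
\bigl(x_1(v(x_1)^2-1),\ x_2(v(x_2)^2-1),\ v(x_1)v(x_2)-1\bigr)\subset\Z[x_1,x_2].
\]
Map $\Z[x_1,x_2]$ to $\mathbb{F}_3[\eta]/(\eta^2)$ by $x_1\mapsto\eta$ and $x_2\mapsto-\eta$. Then $v(x_1)\mapsto-1+\eta$ and $v(x_2)\mapsto-1-\eta$. The three generators map to $0$, whereas $v(x_1)^2-1\mapsto\eta$. Hence $f$ is a nonzero nilpotent element of $\B_{G^\vee}$.
\end{context}

\begin{context}\label{simple}
{\it Almost simple groups.}\;--- If $G^\vee$ is almost simple, then $(\mathrm S_p)$ holds exactly when $\Pi$ is a $p$-group or $G^\vee\simeq\mathrm{SO}_{2m+1}$. It fails, for instance, for $\mathrm{PGL}_n$ when $n\geq3$ is not a power of $p$, and for $\mathrm{SO}_{2n}$ when $n\geq3$ and $p$ is odd. In particular, the assertion in \cite[\S\,1.3(e) and \S\,5.10]{Li} that $\B_{G^\vee}$ is reduced and $\Z$-free for $\mathrm{SO}_{2n}$, whose proof is only sketched there, does not hold for all $q$. None of the results we quote depends on it.
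\end{context}

\begin{thebibliography}{DM}

\bibitem[BK]{BK} C. Bonnaf\'e and R. Kessar, {\it On the endomorphism algebras of modular Gelfand-Graev representations}, J. Algebra 320 (2008), 2847--2870.

\bibitem[Bo]{Bourbaki} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.

\bibitem[BM]{BM} M. Brou\'e and J. Michel, {\it Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J. Reine Angew. Math. 395 (1989), 56--67.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM]{DM} F. Digne and J. Michel, {\it Representations of finite groups of Lie type}, London Math. Soc. Student Texts 21, Cambridge Univ. Press, 1991.

\bibitem[Et]{Eteve} A. Eteve, {\it Jordan decomposition, categorical traces and Deligne-Lusztig theory}, arXiv:2501.04113.

\bibitem[Hel]{Helm} D. Helm, {\it Curtis homomorphisms and the integral Bernstein center for $\mathrm{GL}_n$}, Algebra Number Theory 14 (2020), 2607--2645.

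\bibitem[HM]{HM} D. Helm and G. Moss, {\it Converse theorems and the local Langlands correspondence in families}, Invent. Math. 214 (2018), 999--1022.

\bibitem[Her]{Herzig} F. Herzig, {\it The weight in a Serre-type conjecture for tame $n$-dimensional Galois representations}, Duke Math. J. 149 (2009), 37--116.

\bibitem[Li]{Li} T.-J. Li, {\it On endomorphism algebras of Gelfand-Graev representations}, arXiv:2106.09507, version of June 17, 2021. A revised version appeared in Represent. Theory 27 (2023).

\bibitem[LS]{LS} T.-J. Li and J. Shotton, {\it On endomorphism algebras of Gelfand-Graev representations II}, Bull. London Math. Soc. 55 (2023), doi:10.1112/blms.12899; arXiv:2205.05601.

\bibitem[St1]{St63} R. Steinberg, {\it Representations of algebraic groups}, Nagoya Math. J. 22 (1963), 33--56.

\bibitem[St2]{St75} R. Steinberg, {\it On a theorem of Pittie}, Topology 14 (1975), 173--177.

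\end{thebibliography}

\end{document}
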